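# Stable de Sitter Vacua and Complete Moduli Stabilization from Fluxes in Gauged 6D Supergravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an infinite family of anomaly-free gauged 6D supergravities, with gauge group $U(1)^2$, that compactify on a round sphere to 4D de Sitter space with no moduli and no tachyons. No branes or condensates are used, and all couplings are fixed by the integer charges of the fermions. We derive the full bosonic Kaluza-Klein spectrum. Every scalar has $m^2>1/(50r^2)$, where $r$ is the sphere's radius, while the Hubble scale satisfies $H^2<1/(1000r^2)$ and becomes arbitrarily small within the family. The dilaton is fixed by kinetic mixing required by the Green-Schwarz mechanism, and we show that every de Sitter solution of this type without such mixing is unstable. We also show that anomaly cancellation forbids stable solutions with $0<Hr<0.27$ when the gravitino feels the monopole, as it does in the Salam-Sezgin vacuum. These results are exact for the two-derivative field equations, but higher-order corrections are not parametrically small.

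## 1. Introduction

A compactification that resembles our universe must break supersymmetry, give masses to its moduli and leave a small positive vacuum energy. Gauged 6D supergravity is a useful place to ask whether these can be achieved together, because its solutions and their fluctuations can be found explicitly.

Salam and Sezgin [1] compactified this theory to flat space on a sphere threaded by a monopole. Aghababaie, Burgess, Parameswaran and Quevedo [2] derived the resulting 4D supergravity, in which the flux fixes one modulus, $T$, and leaves another, $S$, flat. They obtained a de Sitter minimum for $S$ by combining gaugino condensation with an assumed logarithmic correction to the Kähler potential. The required coefficients were chosen by hand, and were not derived from an anomaly-free spectrum.

Later constructions in this and related 6D theories used ingredients localized on branes or at orbifold points [3]. Without Green-Schwarz corrections the gauged theory has no smooth compactification to de Sitter space [4], although singular ones exist [5]. The work closest to ours is that of Guo, Pang and Sezgin [6], who kept these corrections and found smooth $dS_4\times S^2$ solutions. The de Sitter spectrum they computed contains two tachyons, the dilaton and the breathing mode. The $dS_6$ solutions of the many anomaly-free models of ref. [7] are also unstable in the dilaton direction.

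In this article we show that the field equations used in ref. [6] do have stable de Sitter vacua, for a suitable anomaly-free spectrum. To our knowledge these are the first such vacua in gauged 6D supergravity. With two abelian gauge fields, anomaly cancellation can require a kinetic mixing that depends on the dilaton. The scalar potential contains the inverse kinetic matrix, so mixing costs energy and the dilaton is held where the mixing vanishes.

The main obstacle is that the hypermultiplets which cancel the anomalies tend to become tachyonic themselves. We show that at small curvature this always happens if the gravitino feels the monopole. We therefore place the flux in a direction under which the gravitino is neutral, a choice considered earlier in refs. [6,8].

Section 2 describes the theory, its sphere compactifications and their fluctuations, for any number of abelian vector multiplets. Section 3 gives the 4D potential and the restrictions that anomalies place on its minima. Section 4 identifies the condition for fixing the dilaton and presents the stable vacua. Section 5 collects the results and their limitations.

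## 2. The 6D Model

### 2.1 The Action

We consider $(1,0)$ supergravity with one tensor multiplet, $n_V$ abelian vector multiplets and $n_H$ hypermultiplets. The field strengths form a column vector $F$. The gravitino, dilatino and gauginos have charge vector $\xi$, and the hyperinos have charge vectors $q_i$, all in $\mathbb Z^{n_V}$. This is the diagonal gauging of Suzuki and Tachikawa [9].

The two-derivative couplings are given in ref. [10]. We use the conventions of ref. [6], up to an overall factor and a choice of the unit of length. The gauge kinetic matrix is determined by two constant symmetric matrices $b^\pm$:
$$
f(\phi)=\tfrac12\left(e^{\phi}b^++e^{-\phi}b^-\right),\qquad U(\phi)=\xi^Tf^{-1}\xi . \tag{2.1}
$$
We require $f$ to be positive definite. The bosonic Lagrangian is
$$
e^{-1}\mathcal L=R-(\partial\phi)^2-\tfrac13e^{2\phi}G_{+MNP}G_+^{MNP}-2F_{MN}^TfF^{MN}-U+\mathcal L_{\rm hyp}+\mathcal L_{GS}. \tag{2.2}
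$$
Here $G_+$ is the Kalb-Ramond field strength, with a Chern-Simons term proportional to $b^+$, and $\mathcal L_{GS}$ is the Green-Schwarz term, proportional to $b^-$.

The hyperscalars parameterize $Sp(n_H,1)/[Sp(n_H)\times Sp(1)]$. In quaternionic coordinates $\Phi_i=\Phi_{i-}+\Phi_{i+}\mathbf j$, the complex fields $\Phi_{i\pm}$ have charges $q_i\pm\xi$. The full potential is $\bar C^Tf^{-1}C$, with moment map
$$
C=\frac{\xi\,\mathbf i-\sum_iq_i\,\bar\Phi_i\,\mathbf i\,\Phi_i}{1-\sum_i|\Phi_i|^2}.
$$
Expanding about the origin gives the term $U$ together with
$$
\mathcal L_{\rm hyp}=-\sum_{i,\pm}\Big[4|D\Phi_{i\pm}|^2+2(\xi\pm q_i)^Tf^{-1}\xi\;|\Phi_{i\pm}|^2\Big]+O(\Phi^4). \tag{2.3}
$$

It is consistent to set $\Phi_i=0$. With a prime denoting $d/d\phi$, the other field equations are then
$$
\begin{aligned}
R_{MN}&=\partial_M\phi\,\partial_N\phi+4F^T_{MP}fF_N{}^P+g_{MN}\left(\tfrac14U-\tfrac12F^T_{PQ}fF^{PQ}\right)+\dots,\\
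\Box\phi&=F^T_{MN}f'F^{MN}+\tfrac12U'+\dots,\\
\nabla_M(fF^{MN})&=\tfrac12\sum_\pm e^{\pm2\phi}\,G_\pm^{NPQ}\,b^\pm F_{PQ}+\dots,\\
dG_\pm&=F^T\wedge b^\pm F,\qquad e^{-\phi}G_-=*\,(e^{\phi}G_+).
\end{aligned} \tag{2.4}
$$
The dots denote terms quadratic in $G_+$ in the first two lines, and terms of the form $*(A\wedge F\wedge F)$ in the third. Neither kind affects our backgrounds or their linear fluctuations. The first drops out because $G_+$ vanishes in the background. The second drops out because any two background factors have at least three legs along the sphere.

### 2.2 Anomaly Cancellation

The Green-Schwarz mechanism requires $n_H=n_V+244$. It also requires the anomaly polynomial to be proportional to $({\rm tr}R^2+2F^Tb^+F)({\rm tr}R^2+2F^Tb^-F)$. This is equivalent [6,9] to the identities
$$
\begin{aligned}
\sum_i(q_i\cdot u)^2-(n_V-20)(\xi\cdot u)^2&=12\,u^T(b^++b^-)u,\\
\sum_i(q_i\cdot u)^4-(n_V+4)(\xi\cdot u)^4&=6\,(u^Tb^+u)(u^Tb^-u),
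\end{aligned} \tag{2.5}
$$
for all $u\in\mathbb R^{n_V}$. The charges thus determine the couplings $b^\pm$.

Global consistency adds quantization conditions [7,11]. For the even unimodular string-charge lattice, with gravitational coefficient $(-2,-2)$, these hold if $b^\pm$ are integer matrices with even diagonal entries.

### 2.3 The Compactification

We take $\phi$ constant, $G_\pm=0$, $\Phi_i=0$ and
$$
ds^2=ds_4^2+r^2d\Omega_2^2,\qquad R_{\mu\nu}=3H^2g_{\mu\nu},\qquad F=\tfrac12\,n\,\Omega . \tag{2.6}
$$
Here $\Omega$ is the area form of the unit sphere and $n\in\mathbb Z^{n_V}$ is the vector of monopole numbers. Define
$$
\langle u,v\rangle=\frac{u^Tfv}{r^2},\qquad w=r^2f^{-1}\xi,\qquad J=f^{-1}f',\qquad h=H^2r^2 ,
$$
and write $|u|^2=\langle u,u\rangle$. Then $J$ is self-adjoint, and
$$
\xi\cdot u=\langle w,u\rangle,\qquad e^{\pm\phi}b^\pm=f\,(1\pm J). \tag{2.7}
$$

The Einstein equations read $12h=|w|^2-|n|^2$ and $4=|w|^2+3|n|^2$. Together with the dilaton equation they give the complete conditions for a solution:
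$$
|n|^2=1-3h,\qquad |w|^2=1+9h\equiv\omega,\qquad \langle n,Jn\rangle=\langle w,Jw\rangle\equiv p . \tag{2.8}
$$

The Cauchy-Schwarz inequality gives $(\xi\cdot n)^2\le(1-3h)(1+9h)\le 4/3$. Up to orientation there are therefore two flux sectors, $\xi\cdot n=1$ and $\xi\cdot n=0$. The first contains the supersymmetric Salam-Sezgin solution, $w=n$.

### 2.4 Fluctuations

We now show that if $b^\pm$ are positive semidefinite, $n\neq0$ and $h\ge0$, then *the only possible tachyons are the hyperscalars and two homogeneous modes of $r$ and $\phi$*. The harmonic analysis follows refs. [6,12]. We extend it to include kinetic mixing, and prove positivity by writing the mass matrices as sums of squares.

Let $Y$ be a normalized harmonic on the unit sphere, with $-\nabla^2Y=\lambda Y$ and $\lambda=\ell(\ell+1)$. We use the gauge in which the internal metric perturbation is pure trace, and the remaining fields with one internal index are divergence-free on the sphere.

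**Hyperscalars**

These decouple from all other fields at linear order. A scalar with monopole number $M$ has Laplace eigenvalues $\frac12|M|+k(k+1+|M|)$ on the unit sphere, with $k=0,1,\dots$ [13]. Eq. (2.3) therefore gives
$$
r^2m_\pm^2=\tfrac12\Big[\,|M_\pm|+(\xi\pm q)\cdot w\Big]+k\,(k+1+|M_\pm|),\qquad M_\pm=(\xi\pm q)\cdot n . \tag{2.9}
$$
As a check, take $w=n$ and $x=q\cdot n\geq1$. The two towers become $(k+1)(k+1+x)$ and $k(k+x)$. These are the squared Dirac eigenvalues of the hyperino, as supersymmetry requires.

**Neutral Scalars**

Write
$$
\delta g_{mn}=\pi Y g_{mn},\qquad \delta g_{\mu\nu}=\gamma_{\mu\nu}Y,\qquad\delta\phi=\varphi Y,\qquad \delta A=-\tfrac12\,\alpha\,{*_2}dY ,
$$
so that the flux density becomes $\frac12(n+\lambda\alpha Y)\Omega$. For $\ell\ge2$ the traceless internal Einstein equation sets $\gamma^\mu{}_\mu=0$. For $\ell=1$ we impose this using the residual transformations generated by conformal Killing vectors.

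For a mode of mass $m$ one has $r^2\delta R^m{}_n=-\frac12(r^2m^2-\lambda+2)\,\pi Y\delta^m_n$. Since $f''=f$, one also has $r^2U'=-p$ and $r^2U''=2|Jw|^2-|w|^2$. The internal Einstein, dilaton and internal Maxwell equations become
$$
\begin{aligned}
r^2m^2\,\pi&=(\lambda+1-9h)\,\pi-p\,\varphi-3\lambda\langle n,\alpha\rangle,\\
r^2m^2\,\varphi&=-p\,\pi+(\lambda+\mu)\,\varphi+\lambda\langle Jn,\alpha\rangle,\\
r^2m^2\,\alpha&=-\pi\,n+\varphi\,Jn+\lambda\,\alpha,
\end{aligned} \tag{2.10}
$$
where $\mu=|Jw|^2-6h$.

The mixed Einstein equation, $\nabla^\nu\gamma_{\mu\nu}=\partial_\mu(\pi-2\langle n,\alpha\rangle)$, fixes the scalar part of $\gamma_{\mu\nu}$ in terms of these fields. What remains of $\gamma_{\mu\nu}$ is a spin-two field with $r^2m^2=\lambda$. For $\ell\geq 1$ it obeys the Higuchi bound $m^2>2H^2$, because $h<1/3$ by eq. (2.8).

For $\ell=0$ the field $\alpha$ is absent, and the mass matrix of $(\pi,\varphi)$ in units of $1/r^2$ is
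$$
\mathcal M_0=\begin{pmatrix}1-9h&-p\\-p&\mu\end{pmatrix}. \tag{2.11}
$$

For $\ell\ge1$, write eq. (2.10) as $r^2m^2X=\mathcal MX$ with $X=(\pi,\varphi,\alpha)$, and define
$$
E=\lambda\alpha-\pi n+\varphi Jn,\qquad \chi=(\lambda-6h)\pi-2\lambda\langle n,\alpha\rangle,\qquad \nu=\lambda+\mu-|Jn|^2 .
$$
Eq. (2.8) gives $\mathcal MX=(\chi-\langle n,E\rangle,\ \nu\varphi+\langle Jn,E\rangle,\ E)$. Now introduce the quadratic forms
$$
\begin{aligned}
K&=\pi^2+\varphi^2+\lambda|\alpha|^2-\frac{2\lambda}{3\lambda-6h}\big(\pi+\langle n,\alpha\rangle\big)^2,\\
W&=|E|^2+\nu\varphi^2+\frac{\chi^2}{3\lambda-6h}.
\end{aligned} \tag{2.12}
$$
Substitution shows that the associated bilinear forms obey $K(\tilde X,\mathcal MX)=W(\tilde X,X)$ for all $X$ and $\tilde X$.

Both forms are non-negative. For $K$, the Cauchy-Schwarz inequality gives
$$
K\ \ge\ \varphi^2+\frac{\lambda-2}{3\lambda-6h}\left(\pi^2+\lambda|\alpha|^2\right).
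$$
For $W$, eq. (2.7) and $b^\pm\geq0$ imply $|Jn|\le|n|$, and so $\nu\ge1-3h>0$. Moreover $W$ vanishes only if $\varphi=0$, $\alpha=\pi n/\lambda$ and $(\lambda-2)\pi=0$.

For $\ell\ge2$ both forms are therefore positive definite, and $\mathcal M$ is diagonalizable with real, positive eigenvalues. For $\ell=1$ their only null direction is $(\pi,\varphi,\alpha)\propto(2,0,n)$. This is a conformal diffeomorphism of the sphere, so it is pure gauge, and the same conclusion holds on the quotient.

**Vectors**

For $\ell\geq1$ take $\delta A=aY$ and shift $dy^m\to dy^m+2vZ^m$. Here $a$ and $v$ are 4D one-forms and $\iota_Z\Omega=dY$. In the shifted frame $F_{\mu m}=-(a+nv)_\mu\partial_mY$. Integrating the Einstein and Maxwell terms over the unit sphere gives
$$
-r^2\left(\lambda\,v_{\mu\nu}v^{\mu\nu}+2|a_{\mu\nu}|^2\right)-2\lambda\left[(\lambda-2)\,v_\mu v^\mu+2|a_\mu+nv_\mu|^2\right],
$$
where $v_{\mu\nu}$ and $a_{\mu\nu}$ are the field strengths.

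The Bianchi identities for $G_\pm$ are solved by
$$
r^{-2}e^{\pm\phi}G_\pm=g_\pm\wedge Y\Omega+dc_\pm\wedge{*_2}dY+d(\beta_\pm Y),\qquad g_\pm=\lambda c_\pm+\langle(1\pm J)n,a\rangle ,
$$
with 4D one-forms $c_\pm$ and two-forms $\beta_\pm$. The duality relation expresses $\beta_\mp$ in terms of ${*_4}dc_\pm$ and gives a Proca equation for $c_\pm$. Including the $G_\pm$ source in the Maxwell equation, we obtain
$$
\begin{aligned}
r^2m^2\,v&=(\lambda-2)v+2\langle n,a+nv\rangle,\\
r^2m^2\,a&=\lambda(a+nv)+\tfrac12\sum_\pm g_\pm\,(1\pm J)n,\\
r^2m^2\,c_\pm&=g_\pm .
\end{aligned} \tag{2.13}
$$

The argument used for the scalars now applies with
$$
K=2|a|^2+\lambda\,(v^2+c_+^2+c_-^2),\qquad W=2\lambda|a+nv|^2+\lambda(\lambda-2)v^2+g_+^2+g_-^2 .
$$
All squared masses are positive, except for one zero at $\ell=1$. This triplet gauges the isometries of the sphere.

For $\ell=0$ only $a$ survives, and
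$$
r^2m^2\,a=n\,\langle n,a\rangle+Jn\,\langle Jn,a\rangle . \tag{2.14}
$$
The two Kalb-Ramond axions have Stückelberg charges $b^\pm n$. Both are eaten when $n$ and $Jn$ are linearly independent.

As a check, take one vector multiplet with $w=n$, so that $J$ is a number. In both eq. (2.10) and eq. (2.13), the nonzero values of $\epsilon=r^2m^2-\lambda$ then solve $\epsilon^2-(1+J^2)\epsilon-\lambda(3+J^2)=0$. The scalars and vectors are degenerate, as they must be in massive vector multiplets.

## 3. The 4D Effective Theory

### 3.1 The Lowest-Order Action

Let $r$ and $\phi$ depend on the 4D coordinates, and let $r_0$ be the vacuum radius. In the 4D Einstein frame, eq. (2.2) reduces to a multiple of $R-(\partial\log r^2)^2-(\partial\phi)^2-r_0^2V$, where
$$
V=\frac{\xi^Tf^{-1}\xi}{r^2}-\frac2{r^4}+\frac{n^Tfn}{r^6}. \tag{3.1}
$$
Its stationary points reproduce eq. (2.8), and its Hessian reproduces eq. (2.11).

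In terms of $s=r^2e^\phi$ and $t=r^2e^{-\phi}$,
$$
V=2\,D^T(s\,b^++t\,b^-)^{-1}D+\frac{2(\xi\cdot n-1)}{st},\qquad D=\xi-\frac{b^+n}{2t}-\frac{b^-n}{2s}. \tag{3.2}
$$
For one gauge field with $\xi\cdot n=1$ and $b^-=0$, this is the $D$-term potential of ref. [2], whose dilaton has the opposite sign to ours. It fixes $t$ and leaves $s$ flat.

### 3.2 A Constraint from Anomalies

Eq. (3.2) suggests keeping $\xi\cdot n=1$ and adding gauge fields until the $D$-terms cannot quite all vanish. This would give a nearly supersymmetric de Sitter vacuum. We now show that it always fails, for any $n_V$ and any anomaly-free charges: *if $\xi\cdot n=1$, $h>0$ and no hyperscalar is tachyonic, then*
$$
H^2r^2\ \ge\ \frac{\sqrt{41}-5}{18}\approx0.078 . \tag{3.3}
$$

Polarizing the quartic identity (2.5) and using eq. (2.7) gives
$$
\sum_i\prod_{A=1}^4(q_i\cdot u_A)-(n_V+4)\prod_{A=1}^4(\xi\cdot u_A)
=2r^4\sum\Big[\langle u_1,u_2\rangle\langle u_3,u_4\rangle-\langle u_1,Ju_2\rangle\langle u_3,Ju_4\rangle\Big], \tag{3.4}
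$$
where the last sum runs over the three pairings of the four vectors. We choose
$$
u_1=n,\qquad u_2=\omega n-w,\qquad u_3=u_4=n-\sigma w,\qquad \sigma=\tfrac12(1+\omega)>1 .
$$

The left side is non-negative. Its second term vanishes because $\xi\cdot u_2=0$. For the first term, let $x=q\cdot n$ and $y=q\cdot w$, with the sign of each $q$ chosen so that $x\ge0$. If $x\ge1$, then $m_-^2\ge0$ in eq. (2.9) requires $y\le x-1+\omega\le\omega x$. Every term $x(\omega x-y)(x-\sigma y)^2$ is therefore non-negative.

On the right side, $\langle w,u_2\rangle=0$ and $\langle n,u_2\rangle=\frac13(\omega-1)(3-\omega)$. The terms without $J$ then sum to
$$
\tfrac1{12}(\omega-1)^2(3-\omega)(\omega^2+3\omega-8). \tag{3.5}
$$
With $\tilde p=\langle n,Jw\rangle$, the terms with $J$ sum to $-(S_1p^2-2S_2\,p\tilde p+S_3\tilde p^2)$, where
$$
S_1=\omega(3+\sigma^2)+2\sigma,\qquad S_2=3\omega\sigma+\tfrac32(1+\sigma^2),\qquad S_3=2\omega\sigma^2+4\sigma .
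$$
This contribution is non-positive, because $S_1>0$ and, on setting $\omega=2\sigma-1$,
$$
4(S_1S_3-S_2^2)=(\sigma-1)^3(32\sigma^3+64\sigma^2+39\sigma+9)>0 .
$$

Expression (3.5) must therefore be non-negative. This forces $\omega\ge(\sqrt{41}-3)/2$, which is eq. (3.3). A stable vacuum of the form (2.6) with small positive $Hr$ must have $\xi\cdot n=0$.

### 3.3 Higher-Order Corrections

The action (2.2) omits the Lorentz Chern-Simons term and its supersymmetric partners. From the way ${\rm tr}R^2$ enters the anomaly, these are expected to include a curvature-squared term with coefficient of order $\cosh\phi$. Its relative size on the sphere is of order $\cosh\phi/r^2$.

In the sector $\xi\cdot n=0$, stability bounds this ratio from below. Suppose $h\geq0$ and there are no tachyons. Then $h\le1/9$ by eq. (2.11), and $|y_i|\le|x_i|+\omega$ by eq. (2.9). Eq. (3.4) gives
$$
\sum_i\left(3y_i^4-6x_i^2y_i^2-x_i^4\right)=3(n_V+4)\omega^4+6r^4\left(3\omega^2-2\omega|n|^2-|n|^4+4\tilde p^2\right)>0 .
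$$
Each hypermultiplet obeys
$$
3y^2(y^2-2x^2)\le3\omega^4\max_{\rho\geq0}\,(1+\rho)^2(1+2\rho-\rho^2)<36\,\omega^4,
$$
with the maximum at $\rho=(1+\sqrt5)/2$. Hence $\sum x_i^4<36\omega^4n_H$, and so $\sum x_i^2<6\omega^2n_H\le24n_H$.

By eq. (2.5) the numbers $n^Tb^\pm n$ are non-negative and their sum is less than $2n_H$. Since $r^2=n^Tfn/(1-3h)$, we conclude that
$$
r^2<3\,n_H\cosh\phi . \tag{3.6}
$$
At fixed $n_H$, no choice of charges or fluxes makes this correction arbitrarily small.

## 4. Dynamics of the Dilaton

### 4.1 Instability without Mixing

Let $\kappa$ be the length of the component of $Jw$ orthogonal to $w$, so that $|Jw|^2=p^2/\omega+\kappa^2$. It measures how quickly a change of $\phi$ mixes the R-symmetry gauge field with the others. Eq. (2.11) gives
$$
\det\mathcal M_0=(1-9h)(\kappa^2-6h)-\frac{18h\,p^2}{\omega}. \tag{4.1}
$$

Suppose $\kappa=0$. For $h=0$ the determinant vanishes, and this is the flat direction of ref. [2]. For $h>0$ there is always a tachyon:

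- if $h>1/9$, the first diagonal entry of $\mathcal M_0$ is negative;
- if $p=0$, the second diagonal entry is negative;
- in all other cases the determinant is negative.

Now $\kappa=0$ whenever $n_V=1$, and also whenever $b^\pm$ are diagonal and the gravitino is charged under only one factor. This covers the models of ref. [6] and explains their instability. At least two vector multiplets are needed, and we next show that two suffice.

### 4.2 Stabilization by Mixing

**The Charges**

Take $n_V=2$, $n_H=246$ and $\xi=(0,6)$. Let $\tau$ be any rational number with $0\le\tau<1/\sqrt2$. The hyperino charges $q=(x,z)$ are listed below. Multiplicities are in brackets, and are shared equally among all independent choices of sign.

| $x$ | $z$ | Number | $\sum z^2$ | $\sum z^4$ |
|---|---|---|---|---|
| 0 | $0\,[7],\ \tau\,[48],\ 2\,[4],\ 3\,[40],\ 4\,[3]$ | 102 | $424+48\tau^2$ | $4072+48\tau^4$ |
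| 1 | $0\,[16],\ \pm3\pm\tau\,[4],\ \pm11\,[48],\ \pm11\pm\tau\,[28]$ | 96 | $9232+32\tau^2$ | $1113040+20544\tau^2+32\tau^4$ |
| 2 | $0\,[32],\ \pm\tau\,[12],\ \pm2\pm\tau\,[4]$ | 48 | $16+16\tau^2$ | $64+96\tau^2+16\tau^4$ |

The sums $\sum xz$, $\sum x^3z$ and $\sum xz^3$ vanish by symmetry. With $\Gamma=430+4\tau^2$, the others are
$$
\begin{gathered}
\sum x^2=288,\qquad \sum x^4=864,\qquad \sum x^2z^2=9296+96\tau^2=24\Gamma-32^2,\\
\sum z^2=9672+96\tau^2=24\Gamma-18\cdot6^2,\\
\sum z^4=1117176+20640\tau^2+96\tau^4=6\Gamma^2+6\cdot6^4 .
\end{gathered}
$$
These are exactly the anomaly conditions (2.5), with
$$
b^\pm=\begin{pmatrix}12&\pm16\\ \pm16&\Gamma\end{pmatrix}. \tag{4.2}
$$
Both matrices are positive definite, so the gauge kinetic terms are positive for all $\phi$.

For $\tau=0$ the charges are integers and the quantization conditions of Section 2.2 hold. For $\tau=j/N$ in lowest terms, multiply the second gauge generator by $N$. The charges then become integers, and the entries of $b^\pm$ become $12$, $\pm16N$ and $430N^2+4j^2$, so the conditions hold again. This rescaling changes no mass, and we keep the normalization of the table.

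**The Vacuum**

Choose one unit of flux, $n=(1,0)$, so that $\xi\cdot n=0$. The potential (3.1) is
$$
V=\frac{36\cosh\phi}{r^2\left(\Gamma\cosh^2\phi-\frac{64}3\sinh^2\phi\right)}-\frac2{r^4}+\frac{12\cosh\phi}{r^6}. \tag{4.3}
$$
At $\phi=0$ we have $f={\rm diag}(12,\Gamma)$, while $J$ is off-diagonal with $J^2=64/(3\Gamma)$. The dilaton equation therefore holds with $p=0$.

The other conditions (2.8) are $12/r^2=1-3h$ and $36r^2/\Gamma=1+9h$. They are solved by
$$
\boxed{\ \phi=0,\qquad r^2=\frac{12}{1-3h},\qquad h=H^2r^2=\frac19\left(1-\sqrt{\frac{212+8\tau^2}{215+2\tau^2}}\,\right).\ } \tag{4.4}
$$
The function $h(\tau)$ decreases from $\frac19\big(1-\sqrt{212/215}\big)<10^{-3}$ at $\tau=0$ to zero at $\tau=1/\sqrt2$. Every model in the family thus has a de Sitter vacuum, and supersymmetry is completely broken in it.

The values of $Hr$ are dense in the interval $(0,0.027)$. The radius stays finite as $h\to0$, so $H$ also becomes arbitrarily small in 4D Planck units.

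**The Masses**

We use $0<h<10^{-3}$, $1<\omega<1.009$ and $430\le\Gamma<432$ throughout.

The matrix $\mathcal M_0$ is diagonal, and the breathing mode and dilaton have
$$
r^2m_\pi^2=1-9h>0.99,\qquad r^2m_\varphi^2=\mu=\frac{64\,\omega}{3\Gamma}-6h>\frac4{81}-0.006>\frac1{25}. \tag{4.5}
$$
These also follow directly from eq. (4.3).

For the hyperscalars $w=(0,\omega/6)$, so the lightest state (2.9) of each hypermultiplet has
$$
2r^2m^2=x+\omega\left(1-\frac{|z|}6\right). \tag{4.6}
$$
For $x=0$ we have $|z|\le4$, and the right side exceeds $1/3$. For $x=2$ we have $|z|<3$, and it exceeds $2$. For $x=1$ we have $|z|<11.7072$, and it exceeds $1-1.009\times0.9512>1/25$. All hyperscalars therefore have $r^2m^2>1/50$.

For $\ell\ge1$ the system (2.10) splits into two blocks, with eigenvalues
$$
\lambda+\frac{1-9h}2\pm\sqrt{\frac{(1-9h)^2}4+3\lambda(1-3h)}\,,\qquad
\lambda+\frac\mu2\pm\sqrt{\frac{\mu^2}4+\frac{64\lambda(1-3h)}{3\Gamma}}\,. \tag{4.7}
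$$
At $\ell=1$ the lower root of the first pair is the gauge mode of Section 2.4, and the upper root exceeds $2$. For $\ell\ge2$ the first pair exceeds $\lambda-\sqrt{3\lambda}>1$. The second pair exceeds $\lambda-\sqrt{\lambda/20}>1$ for all $\ell\geq1$.

The vector and spin-two towers are stable by Section 2.4. Since $n$ and $Jn$ are nonzero and orthogonal, eq. (2.14) shows that both $U(1)$ gauge bosons are massive and both axions are eaten.

This accounts for every bosonic mode. Each physical scalar obeys
$$
m^2>\frac1{50\,r^2}>20H^2 , \tag{4.8}
$$
and the only massless bosons are the graviton and the three isometry gauge bosons.

## 5. Discussion

### 5.1 Summary

For two-derivative gauged 6D supergravity with its Green-Schwarz couplings, and solutions of the form (2.6), we have shown the following.

- There are infinitely many anomaly-free $U(1)^2$ models, with correctly quantized couplings, that have a smooth $dS_4\times S^2$ vacuum with no bosonic tachyon and no massless scalar.
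- Within this family $Hr$ can be arbitrarily small, while all scalar masses stay above a fixed fraction of $1/r$.
- Dilaton-dependent kinetic mixing is necessary for a stable de Sitter vacuum, so two is the smallest possible number of vector multiplets.
- In the Salam-Sezgin flux sector, every de Sitter solution that violates eq. (3.3) has a tachyonic hyperscalar.

Compared with ref. [2], both $S$ and $T$ are now removed from the light spectrum, axions included, by couplings that follow from an explicit list of charges. Compared with ref. [6], the tachyons are absent at the same order of approximation, and the hyperscalars are included in the analysis.

No strong gauge dynamics is involved. By the index theorem the hyperinos with $x=2$ supply 48 massless Weyl doublets of the isometry group, which make it infrared free.

The price is that supersymmetry is broken at the compactification scale, whereas the proposal of ref. [2] breaks it at a lower one. Section 3.2 shows that no classical vacuum of our form avoids this. The gaugino variation is proportional to $w\mp n$. In a stable de Sitter vacuum $|w-n|^2=6h>0.46$ if $\xi\cdot n=1$, while $|w\mp n|^2>2$ if $\xi\cdot n=0$.

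### 5.2 Open Questions

We have not shown that these vacua survive higher-order corrections. They have $r^2\approx12$ and $\phi=0$, so the curvature-squared term is nominally about one sixth of the Einstein term, and no small parameter suppresses loops. Corrections of this size could change the sign of the vacuum energy or of the smallest squared masses. Eq. (3.6) shows that larger charges cannot remove this difficulty, which is a version of the Dine-Seiberg problem [14]. Settling the question requires the four-derivative completion of the gauged theory, together with the one-loop vacuum energy.

Our stability statement is linear and concerns the bosonic fields. The potential (4.3) tends to zero at large $r$, so the vacua are at best metastable against tunnelling, and we have not computed their lifetime.

Finally, we know of no string embedding of these models. The parameter $\tau$ mixes a third anomaly-free $U(1)$ into the second, a device used for ungauged theories by Park and Taylor [15]. Making $H$ very small requires large integer charges, and most members of such infinite families are expected to have no ultraviolet completion [16]. The model with $\tau=0$, whose fermion charges do not exceed 11, is the natural one on which to test further consistency conditions.
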